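# Stability of smooth modified Camassa–Holm solitary waves by completing two squares

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Deng, Lafortune and Liu that the smooth solitary waves of the modified Camassa–Holm equation on a nonzero background are orbitally stable in $H^1$. In the mass coordinate the equation is an ordinary differential equation in $H^1$, the wave is explicit, and the excess of energy over that of the wave is exactly a sum of two squares. The proof uses no spectral theory, Vakhitov–Kolokolov condition, abstract stability theorem or concentration-compactness. It also supplies the well-posedness that the original proof assumes, and it gives stability for all time.

## 1. Introduction

The modified Camassa–Holm equation is
$$
m_t+\big((u^2-u_x^2)m\big)_x=0,\qquad m=u-u_{xx}. \tag{1}
$$
For $k>0$ let $X_k=\{m\in k+H^1(\mathbb R): m>0\}$, with the $H^1$ distance. This is an open subset of $k+H^1$, and each of its elements lies between two positive constants. The velocity belonging to $m\in X_k$ is $u=\frac12e^{-|x|}*m\in k+H^3$.

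A *solution* on an interval $I\ni0$ is a function $m\in C(I;X_k)$ that satisfies (1) in distributions. The equation then gives $u-k\in C(I;H^3)\cap C^1(I;H^2)$. A *solitary wave* of speed $c$ is a pair $u=\phi(x-ct)$, $m=\mu(x-ct)$ satisfying (1), where $\phi$ is smooth and nonconstant and $\phi(\pm\infty)=k$.

**Theorem 1.** *Let $c>0$ and $\frac{\sqrt c}{3}<k<\frac{\sqrt{3c}}{3}$.*

*(a) There is a solitary wave of speed $c$. It is unique up to translation, and $\mu\in X_k$.*

*(b) For every $\varepsilon>0$ there is $\delta>0$ with the following property. If $m_0\in X_k$ and $\|m_0-\mu\|_{H^1}<\delta$, then (1) has a unique solution $m\in C(\mathbb R;X_k)$ with $m(0)=m_0$, and*
$$
\sup_{t\in\mathbb R}\ \inf_{r\in\mathbb R}\ \|m(t)-\mu(\cdot+r)\|_{H^1}<\varepsilon .
$$

### Previous results

Deng, Lafortune and Liu [6, Theorem 1.1] proved (a), and proved (b) up to the maximal time of existence. They assume that the local well-posedness theory on zero background extends to $X_k$ [6, §2]. They reach infinite time only for data in weighted Sobolev spaces [6, Remark 1.2]. Their sequel on two-solitons [7] also assumes well-posedness. The stability theorems in [13, 14] concern a different problem, with an added term $\gamma u_x$ and zero background.

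The proof in [6] is the only one I know. It computes the Hessian of an action functional and locates its spectrum by a Liouville substitution and the theorems of Weyl and Sturm. It then differentiates the wave with respect to four parameters, to reduce the Vakhitov–Kolokolov condition to the monotonicity of an integral. Finally it evaluates that integral and invokes the theory of Grillakis, Shatah and Strauss [11].

### What is new

1. That whole chain is replaced by one identity (Lemma 4), checked by expanding two squares, and an application of Gronwall's inequality (Proposition 5). Nothing is linearized, and the parameters of the wave are never varied.
2. Well-posedness in $X_k$ and the conservation laws at this regularity are proved (Lemma 3). Stability holds for all time, with no weighted hypothesis.
3. The identity shows that the wave is a global constrained minimizer. In [6] it is shown to be a local one.

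Beyond calculus and basic facts about $L^2$ and $H^1(\mathbb R)$, we use only the Picard–Lindelöf theorem in a Banach space.

### Sources of the ideas

Matsuno [15] used the mass coordinate, or reciprocal transformation, to find the solitons and conservation laws of (1). Kang, Liu, Olver and Qu [12] used it to relate (1) to the modified KdV hierarchy. Gao and Liu [9] solved (1) in Lagrangian coordinates for compactly supported $m$; see [10] for the Sobolev theory on zero background. The functionals $Q,E$ and the profile $W$ below are those of the Gardner equation, whose solitons are known to be stable [1]. We do not use that fact.

Completing a square in the energy is Bogomolny's device [3]. The variable $s=\int_{-\infty}^y w^2$ was used for sharp inequalities by Benguria and Loss [2]. Comparing a function with the optimizer at equal values of $s$ is the mass transport method of [5, 8]. Deducing stability from the convergence of minimizing sequences goes back to Cazenave and Lions [4].

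### Normalization

The substitution $u(t,x)=k\tilde u(k^2t,x)$ preserves (1) and replaces $(k,c)$ by $(1,c/k^2)$. From now on,
$$
k=1,\qquad 3<c<9,\qquad X=X_1 .
$$

## 2. The mass coordinate

For $m\in X$ define $v=Rm$ by
$$
y=\int_0^x m,\qquad v(y)=\frac1{m(x)} .
$$

**Lemma 2.** *The map $R:X\to X$ is continuous, $R\circ R=\mathrm{id}$, and $R$ sends translates of $m$ to translates of $Rm$.*

*Proof.* Let $x=h(y)$ be the inverse of the bi-Lipschitz map $x\mapsto\int_0^xm$. Then
$$
v-1=(m^{-1}-1)\circ h,\qquad v'=-(m'm^{-3})\circ h,
$$
so $v\in X$. Since $h(y)=\int_0^yv$, we have $Rv=m$. Also $R(m(\cdot+a))=v(\cdot+\int_0^am)$.

Let $m_n\to m$ in $X$. The maps $h_n$ are uniformly bi-Lipschitz and converge to $h$ locally uniformly. So the operators $f\mapsto f\circ h_n$ are uniformly bounded on $L^2$, and $f\circ h_n\to f\circ h$ in $L^2$ for $f\in C_c$, hence for all $f\in L^2$. Since $m_n^{-1}-1$ and $m_n'm_n^{-3}$ converge in $L^2$, the displayed formulas give $Rm_n\to Rm$. ∎

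Given $v\in X$, let $u$ be the velocity of $m=Rv$, and put $U(y)=u(x)$ and $P(y)=u_x(x)$. Then $U-1,P\in H^1$. Since $\partial_y=v\,\partial_x$,
$$
U'=vP,\qquad P'=vU-1,\qquad\text{and hence}\qquad (U^2-P^2)'=2P. \tag{2}
$$
Equivalently, the two functions $A=U\pm P$ satisfy $\pm A'=vA-1$. The homogeneous solutions $\exp(\pm\int_0^y v)$ are unbounded, so $(U,P)$ is the only bounded solution of (2). In particular, the map $v\mapsto(U[v],P[v])$ commutes with translations.

For $w\in H^1$ define
$$
Q(w)=\int w^2\,dy,\qquad E(w)=\int \Big(w'^2+w^2\big(1-\tfrac w2\big)^2\Big)dy .
$$

**Lemma 3.**

*(i) For each $K>1$, the maps $v\mapsto U[v]$ and $v\mapsto P[v]$ are Lipschitz in the $H^1$ distance on $\{v\in X: K^{-1}\le v\le K\}$.*

*(ii) The solutions $m$ of (1) on $I$ with $m(0)=m_0$ correspond one-to-one to the solutions $v\in C^1(I;X)$ of*
$$
v_t=2P[v],\qquad v(0)=Rm_0 . \tag{3}
$$
*Under this correspondence $m(t)$ is a translate of $Rv(t)$.*

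*(iii) $Q(1-v)$ and $E(1-v)$ are constant along solutions of (3).*

*Proof.* (i) We have $A(y)=\int_0^\infty e^{-\tau}m(x\pm\tau)\,d\tau$, so $0<A\le K$. For two functions $v,\tilde v$ in the set, the difference $B=A-\tilde A\in H^1$ satisfies
$$
\pm B'=vB+(v-\tilde v)\tilde A .
$$
Multiplying by $B$ and integrating gives $\|B\|_2\le K^2\|v-\tilde v\|_2$. The equation then gives $\|B'\|_2\le(K^3+K)\|v-\tilde v\|_2$.

(ii) By (i), a function $v\in C(I;X)$ that solves (3) in distributions belongs to $C^1(I;X)$. Consider the relations
$$
dy=m\,dx-(u^2-u_x^2)m\,dt,\qquad dx=v\,dy+(U^2-P^2)\,dt. \tag{4}
$$
Equation (1) says that the continuous form on the right of the first relation is closed. Equivalently, that relation defines a $C^1$ function $y(t,x)$ with $y(0,0)=0$. In the same way, by (2), the equation $v_t=2P$ says that the second relation defines a $C^1$ function $x(t,y)$ with $x(0,0)=0$.

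Given a solution of either equation, invert the resulting $C^1$ change of variables $(t,x)\leftrightarrow(t,y)$, and define the other unknown by $m(t,x)\,v(t,y)=1$. Then
$$
v(t)=(Rm(t))(\cdot-y(t,0)),\qquad m(t)=(Rv(t))(\cdot-x(t,0)).
$$
So the new unknown lies in $C(I;X)$ by Lemma 2, and $(U,P)=(u,u_x)$ at corresponding points. The two relations in (4) are then rearrangements of each other, so the new unknown solves its equation. The two constructions are mutually inverse.

(iii) Note that $E(1-v)=\int\big(v'^2+\frac14(v^2-1)^2\big)$. By (2) and (3),
$$
\begin{aligned}
\frac{dQ}{dt}&=\int4(v-1)P=\int\big(4U-2U^2+2P^2\big)'=0,\\
\frac{dE}{dt}&=\int\big(4v'P'+2(v^2-1)vP\big)=\int\big(2(v^2-1)U-4v\big)'=0 .
\end{aligned}
$$
Here the integrands are in $L^1$, and $(v,U,P)\to(1,1,0)$ at both ends of the line. ∎

## 3. The wave: proof of Theorem 1(a)

Put $b=\sqrt{2/(c-1)}$. The hypothesis $3<c<9$ says that $\frac12<b<1$. Let
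$$
W(y)=\frac{2\kappa^2}{1+b\cosh\kappa y},\qquad \kappa=\sqrt{1-b^2}.
$$
Then $0<W\le W(0)=2(1-b)<1$, so $v_*=1-W$ belongs to $X$. Differentiation gives
$$
W'^2=W^2\Big(\big(1-\tfrac W2\big)^2-b^2\Big),\qquad W''=\kappa^2W-\tfrac32W^2+\tfrac12W^3. \tag{5}
$$
For any smooth $v$, the functions
$$
U=1+\frac{1-v^2}{2b^2},\qquad P=-\frac{v'}{b^2} \tag{6}
$$
satisfy $U'=vP$. They satisfy $P'=vU-1$ exactly when $1-v$ solves the second equation in (5).

**Existence.** For $v=v_*$, the functions (6) are bounded and solve (2), so they are $U[v_*]$ and $P[v_*]$. Integrating $(U^2-P^2)'=2P=-(c-1)v'$ gives
$$
c-U^2+P^2=(c-1)v. \tag{7}
$$
For the smooth function $\mu=Rv_*\in X$ and its velocity $\phi$, this reads $(c-\phi^2+\phi'^2)\mu=c-1$. The derivative of this relation is (1) for $m=\mu(x-ct)$.

**Uniqueness.** Take any solitary wave and put $G=c-\phi^2+\phi'^2$. By (1), $G\mu$ is a constant $a$. Since $G'=-2\phi'\mu$, the function $G^2+4a\phi$ is constant. Thus $G$, and with it $\phi'^2$, has limits at $\pm\infty$. As $\phi$ is bounded, $\phi'\to0$ and $G\to c-1$. Then $\phi''=\phi-a/G$ has a limit, which must also be $0$. Hence $a=c-1$, $G$ never vanishes, $\mu>0$, and $\mu\to1$.

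We may therefore pass to the mass coordinate, where (2) and (7) hold. Differentiating (7) and then integrating $U'=vP$ gives (6). So $w=1-v$ solves the second equation in (5). Since $w,w'\to0$ at infinity, it also solves the first.

Since $\phi$ is nonconstant, $w$ has a nonzero extremum. There the first equation and $w<1$ force $w=2(1-b)=W(0)$. By uniqueness for the second equation, $w$ is a translate of $W$. Hence $\mu$ is a translate of $Rv_*$. ∎

## 4. Two squares

Let $q=Q(W)$. The function $S(y)=\int_{-\infty}^yW^2$ is a diffeomorphism from $\mathbb R$ onto $(0,q)$. Define smooth functions $\rho,\theta$ on $(0,q)$ by
$$
\rho(S(y))=W(y),\qquad \theta(S(y))=\frac{W'(y)}{W(y)} .
$$
By (5), $|W'/W|\le1$ and $(W'/W)'=\frac14W^2-\frac12W$. Since $S'=W^2$, we obtain
$$
0<\rho<1,\qquad|\theta|\le1,\qquad(\rho^2)'=2\theta,\qquad\theta'=\frac14-\frac1{2\rho}. \tag{8}
$$
Set $\rho(0)=\rho(q)=0$. Then $\rho^2$ is $2$-Lipschitz on $[0,q]$.

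The wave satisfies $W'=\theta(S)W$ and $W=\rho(S)$. For any other function with the same $L^2$ norm, the excess energy measures exactly how far these two relations fail.

**Lemma 4.** *Let $w\in H^1$ with $Q(w)=q$. Put $s(y)=\int_{-\infty}^yw^2$, and let $J$ be the open interval on which $0<s<q$. Then*
$$
E(w)-E(W)=\int_J\left[\big(w'-\theta(s)w\big)^2+\frac{w^2\big(w-\rho(s)\big)^2}{2\rho(s)}\right]dy. \tag{9}
$$

*Proof.* Write $\rho,\theta$ for $\rho(s(y)),\theta(s(y))$. By (8) and $s'=w^2$,
$$
\frac{d}{dy}(\theta w^2)=2\theta ww'+\Big(\frac14-\frac1{2\rho}\Big)w^4 .
$$
Expanding the squares therefore shows that, almost everywhere on $J$,
$$
w'^2+w^2-w^3+\frac{w^4}4=(w'-\theta w)^2+\frac{w^2(w-\rho)^2}{2\rho}+\frac{d}{dy}(\theta w^2)+\Big(1-\theta^2-\frac\rho2\Big)s' .
$$
Integrate over compact intervals increasing to $J$. The function $w$ vanishes outside $J$ and tends to $0$ at the ends of $J$. So the left side contributes $E(w)$, and the third term on the right contributes $0$. The last term contributes
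$$
\int_0^q\Big(1-\theta(\sigma)^2-\frac{\rho(\sigma)}2\Big)d\sigma,
$$
a constant independent of $w$. For $w=W$ both squares vanish, so this constant is $E(W)$. ∎

**Proposition 5.** *If $w_n\in H^1$, $Q(w_n)\to Q(W)$ and $E(w_n)\to E(W)$, then suitable translates of $w_n$ converge to $W$ in $H^1$.*

*Proof.* Since $\|w\|_{H^1}^2\le Q(w)+E(w)$, the sequence is bounded in $H^1$, and hence in $L^\infty$. Multiplying $w_n$ by $(q/Q(w_n))^{1/2}\to1$ changes $w_n$ by $o(1)$ in $H^1$ and $E(w_n)$ by $o(1)$. So we may assume $Q(w_n)=q$. Define $s_n$ and $J_n$ as in Lemma 4, and translate $w_n$ so that $s_n(0)=S(0)$. Put $D_n=E(w_n)-E(W)\to0$.

*The first square controls $|w_n|$.* The function $w_n^2-\rho(s_n)^2$ vanishes outside $J_n$ and tends to $0$ at the ends of $J_n$. On $J_n$, by (8),
$$
\big(w_n^2-\rho(s_n)^2\big)'=2w_n\big(w_n'-\theta(s_n)w_n\big).
$$
Since $w_n^2=s_n'$, the Cauchy–Schwarz inequality and (9) give
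$$
|s_n'-\rho(s_n)^2|\le2\sqrt{qD_n}\quad\text{on }\mathbb R .
$$
But $S'=\rho(S)^2$ and $\rho^2$ is $2$-Lipschitz, so
$$
|(s_n-S)'|\le2|s_n-S|+2\sqrt{qD_n},\qquad (s_n-S)(0)=0 .
$$
Gronwall's inequality yields
$$
|w_n^2-W^2|=|(s_n-S)'|\le2\sqrt{qD_n}\;e^{2|y|}.
$$
Thus $|w_n|\to W$ locally uniformly.

*The second square controls the sign.* Where $w_n<0$, the second term in (9) is at least $w_n^4/2$, because $0<\rho<1$. So the negative part of $w_n$ tends to $0$ in $L^4$. Hence $w_n\to W$ in $L^2_{\rm loc}$ and, by boundedness, weakly in $H^1$.

*The convergence is strong.* Since $\|w_n\|_2=\|W\|_2$, we have $w_n\to W$ in $L^2$. By the $L^\infty$ bound, the same holds in $L^3$ and $L^4$. Now $E(w_n)\to E(W)$ gives $\|w_n'\|_2\to\|W'\|_2$, and so $w_n\to W$ in $H^1$. ∎

## 5. Proof of Theorem 1(b)

By translation invariance we may take $\mu=Rv_*$. Fix $\varepsilon>0$. By Lemma 2, choose $0<\eta<\frac13\min v_*$ such that
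$$
\|v-v_*\|_{H^1}<\eta\quad\Longrightarrow\quad\|Rv-\mu\|_{H^1}<\varepsilon/2. \tag{10}
$$
By Proposition 5, there is $\beta>0$ such that every $v\in X$ with
$$
|Q(1-v)-Q(W)|+|E(1-v)-E(W)|<\beta \tag{11}
$$
lies at distance less than $\eta$ from a translate of $v_*$. Since $R$, $Q$ and $E$ are continuous, there is $\delta>0$ such that $Rm_0$ satisfies (11) whenever $\|m_0-\mu\|_{H^1}<\delta$.

For such $m_0$, Lemma 3(i) and the Picard–Lindelöf theorem give a unique maximal solution $v(t)$ of (3). By Lemma 3(iii), it satisfies (11) as long as it exists. So $v(t)$ always lies at distance less than $\eta$ from a translate of $v_*$.

Since $\|f\|_\infty\le\|f\|_{H^1}$, the balls of radius $\eta$ about the points $v(t)$ all lie in one bounded subset of $\{v\in X:\eta\le v\le\eta^{-1}\}$. On that subset $P$ is Lipschitz and bounded. The Picard existence time starting from $v(t)$ is therefore bounded below independently of $t$, in both directions. Hence $v$ exists on all of $\mathbb R$.

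By Lemma 3(ii), equation (1) has a unique solution $m\in C(\mathbb R;X)$ with $m(0)=m_0$, and $m(t)$ is a translate of $Rv(t)$. By Lemma 2 and (10), $m(t)$ lies within $\varepsilon/2$ of a translate of $\mu$ for every $t$. ∎

**Remark.** In the original variable, with $w=1-Rm$,
$$
Q=\int\frac{(m-1)^2}{m}\,dx,\qquad E=\int\Big(\frac{m_x^2}{m^5}+\frac{(m^2-1)^2}{4m^3}\Big)dx .
$$
In the notation of [6, §4] with $k=1$, these are $\mathcal F$ and $\mathcal G-\frac12\mathcal F$. So Lemma 4 shows that $\mu$ minimizes $\mathcal G$ among all $m\in X$ with $\mathcal F(m)=\mathcal F(\mu)$. The proof of Proposition 5 with $D_n=0$ shows that its translates are the only minimizers.

## References

[1] M. A. Alejo, *Well-posedness and stability results for the Gardner equation*, arXiv:1110.4211.

[2] R. D. Benguria and M. Loss, *Connection between the Lieb–Thirring conjecture for Schrödinger operators and an isoperimetric problem for ovals on the plane*, arXiv:math-ph/0402048.

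[3] E. B. Bogomolny, *The stability of classical solutions*, Soviet J. Nuclear Phys. 24 (1976), 449–454.

[4] T. Cazenave and P.-L. Lions, *Orbital stability of standing waves for some nonlinear Schrödinger equations*, Comm. Math. Phys. 85 (1982), 549–561.

[5] D. Cordero-Erausquin, B. Nazaret and C. Villani, *A mass-transportation approach to sharp Sobolev and Gagliardo–Nirenberg inequalities*, Adv. Math. 182 (2004), 307–332.

[6] X. Deng, S. Lafortune and Z. Liu, *Orbital stability of smooth solitary waves for the modified Camassa–Holm equation*, arXiv:2412.19342.

[7] X. Deng, S. Lafortune and Z. Liu, *Stability of 2-soliton solutions for the modified Camassa–Holm equation with cubic nonlinearity*, arXiv:2506.07791.

[8] J. Dolbeault, M. J. Esteban, A. Laptev and M. Loss, *One-dimensional Gagliardo–Nirenberg–Sobolev inequalities: remarks on duality and flows*, J. London Math. Soc. (2) 90 (2014), 525–550.

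[9] Y. Gao and J.-G. Liu, *The modified Camassa–Holm equation in Lagrangian coordinates*, arXiv:1705.06562.

[10] G. Gui, Y. Liu, P. J. Olver and C. Qu, *Wave-breaking and peakons for a modified Camassa–Holm equation*, Comm. Math. Phys. 319 (2013), 731–759.

[11] M. Grillakis, J. Shatah and W. Strauss, *Stability theory of solitary waves in the presence of symmetry, I*, J. Funct. Anal. 74 (1987), 160–197.

[12] J. Kang, X. Liu, P. J. Olver and C. Qu, *Liouville correspondence between the modified KdV hierarchy and its dual integrable hierarchy*, J. Nonlinear Sci. 26 (2016), 141–170.

[13] J. Li, Y. Liu and G. Zhu, *Orbital stability of smooth solitons for the modified Camassa–Holm equation*, Adv. Math. 454 (2024).

[14] Z. Lu, F. Tang and S.-F. Tian, *Stability of $N$-soliton solutions for the modified Camassa–Holm equation*, arXiv:2606.01618.

[15] Y. Matsuno, *Bäcklund transformation and smooth multisoliton solutions for a modified Camassa–Holm equation with cubic nonlinearity*, J. Math. Phys. 54 (2013), 051504; arXiv:1302.0107.
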